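\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,mathrsfs,tikz}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{{\bf A}}
\newcommand{\bT}{{\bf T}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bJ}{{\bf J}}
\newcommand{\ha}{\widehat{\alpha}}
\newcommand{\hb}{\widehat{\beta}}
\newcommand{\ta}{\widetilde{\alpha}}
\newcommand{\tb}{\widetilde{\beta}}
\newcommand{\TK}{\widehat{T}^{\rm Kash}}

\begin{document}

\title[The Kashaev central extension via tree rotations]{The Kashaev central extension of the Ptolemy-Thompson group via tree rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kashaev's quantization of the universal Teichm\"uller space gives a projective representation of the Ptolemy-Thompson group $T$, and with it a central extension $\TK$. H.~K.~Kim found a presentation of this extension and proved that its class is $6$ times the Euler class. We give a short proof of his theorem. One application of Kashaev's inversion relation identifies the operators for $\alpha^2$ and $\beta\alpha\beta$, up to a phase, with a permutation and with a quantized rotation of a binary tree. The two commutator relations of $T$ then hold because rotations of disjoint subtrees commute, and the five-term relation is the pentagon of associativity.
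\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and overview}
\label{sec:intro}

The quantizations of Teichm\"uller space due to Kashaev \cite{Kas98} and to Chekhov and Fock \cite{CF} produce projective representations of mapping class groups, built from the quantum dilogarithm of Faddeev and Kashaev \cite{FK}. The phases of such a representation define a central extension, which one would like to identify. In Penner's universal setting \cite{P}, the role of the mapping class group is played by the {\em Ptolemy-Thompson group} $T$. Lochak and Schneps \cite{LS} showed that it has two generators $\alpha,\beta$ and the defining relations
\begin{align}
\label{eq:T}
(\beta\alpha)^5=\alpha^4=\beta^3=
[\beta\alpha\beta,\,\alpha^2\beta\alpha\beta\alpha^2]=
[\beta\alpha\beta,\,\alpha^2\beta\alpha^2\beta\alpha\beta\alpha^2\beta^2\alpha^2]=1.
\end{align}
This group is Thompson's group of dyadic piecewise affine homeomorphisms of the circle, and so it has an Euler class $\chi\in H^2(T;\mathbb{Z})$.

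Funar and Sergiescu \cite{FuS} described the central extensions of $T$ by $\mathbb{Z}$ as a family $T_{n,p,q,r}$ of finitely presented groups, and computed their classes. We need only one member of the family.

\begin{definition}
The group $T_{3,2,0,0}$ is generated by $\bar\alpha$, $\bar\beta$ and a central element $z$, subject to
\begin{align}
\label{eq:T3200}
\begin{gathered}
(\bar\beta\bar\alpha)^5=z^3,\qquad \bar\alpha^4=z^2,\qquad \bar\beta^3=1,\\
[\bar\beta\bar\alpha\bar\beta,\,\bar\alpha^2\bar\beta\bar\alpha\bar\beta\bar\alpha^2]=
[\bar\beta\bar\alpha\bar\beta,\,\bar\alpha^2\bar\beta\bar\alpha^2\bar\beta\bar\alpha\bar\beta\bar\alpha^2\bar\beta^2\bar\alpha^2]=1.
\end{gathered}
\end{align}
\end{definition}

Kashaev's operators obey relations which involve a single phase $\zeta$. Out of these operators, Kim \cite{Kim} constructed operators $\ha,\hb$ representing $\alpha,\beta$ projectively, and hence a central extension $\TK$ of $T$; the definitions are recalled in \S\ref{sec:extension}. Our purpose is to give a simpler proof of his main theorem.

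\begin{theorem}[Kim {\cite[Thm.1.8]{Kim}}: presentation of $\TK$]
\label{thm:main}
Let $\zeta$ be of infinite order. Then
$$
\TK\cong T_{3,2,0,0},
$$
where $z$ corresponds to $\zeta^{-1}$, and the class of this extension in $H^2(T;\mathbb{Z})$ is $6\chi$.
\end{theorem}

The condition on $\zeta$ is tacit in \cite{Kim}, where the quantization parameter is generic; it says just that the kernel of $\TK\to T$ is $\mathbb{Z}$. Our argument covers every $\zeta$ (Prop.\ref{prop:presentation} and Rem.\ref{rem:order}).

Two proofs of Thm.\ref{thm:main} are given in \cite{Kim}, and we know of no later one. The algebraic proof evaluates each relator of \eqref{eq:T} on $\ha,\hb$. It treats $(\hb\ha)^5$ by a long chain of rewritings, which uses four derived forms of Kashaev's relations, together with a check on pictures for the accompanying permutation. For the two commutators it refers to a lengthy calculation in the thesis \cite{Ki13}. The topological proof constructs a braided version of the Kashaev group, and through it compares $\TK$ with a quotient of the braided Ptolemy-Thompson group $T^\sharp$ of Funar and Kapoudjian \cite{FuKap}. Both proofs take the class $6\chi$ from the general formula of \cite{FuS}.

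The proof below rests on a change of generators. We index the triangles of the Farey tessellation by binary words. To each word $v$ we attach an operator $\bX_v$, which is one flip operator times the permutation that rotates the binary tree at $v$. A single use of Kashaev's inversion relation gives
$$
\ha^2=\zeta^{-1}\bJ,\qquad \hb\ha\hb=\zeta^{-1}\bX_0,
$$
where $\bJ$ exchanges the two halves of the tree. The three long relations in \eqref{eq:T3200} are then the relations
$$
\bX_0^2=\bX_{00}\bX_0\bX_{01},\qquad [\bX_0,\bX_1]=1,\qquad [\bX_0,\bX_{10}]=1.
$$
The first is Kashaev's pentagon relation, and the other two hold because the operators act on disjoint sets of variables. The class $6\chi$ is read off directly from the action on the circle. Thus we need neither groupoids of dotted tessellations, nor braids, nor the classification of central extensions of $T$. The inputs are Kashaev's relations and the presentation \eqref{eq:T} of Thompson's group. From \cite{Kim} we take only definitions.

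Several ingredients have precedents. Rotations indexed by binary words, with their pentagon and commutation relations, come from Dehornoy's geometric presentation of Thompson's group $F$ \cite{D}; see also Zeytin \cite{Z} for these relations on the Farey tree. Frenkel and Kim \cite{FrKi} realized Kashaev's flip operator as an associativity map. The computation of $\hb^3$ and $\ha^2$ is essentially that of \cite[\S3.4]{Kim}, where it is also remarked that the commutators require only the permutation and commutativity relations. The relations among lifts to the real line used in \S\ref{subsec:class}, and the device of rescaling lifts, are in \cite{FuS}; see also \cite{BHM}. What we add is the expression of $\hb\ha\hb$ as a quantized rotation, and the deduction of the three long relations from it. We have not seen the calculation in \cite{Ki13}, and individual identities below may well occur there.

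\section{Marked tessellations and binary addresses}
\label{sec:addresses}

This section is purely combinatorial. We write the relabelings caused by $\alpha$ and $\beta$ as substitutions in binary words, and compare them with tree rotations. Permutations are composed from right to left.

\subsection{The permutations $\gamma_\alpha$ and $\gamma_\beta$}

Consider the Farey tessellation of the disc with a distinguished oriented edge (d.o.e.). The move $\alpha$ turns the d.o.e.\ counterclockwise into the other diagonal of its quadrilateral. The move $\beta$ keeps the tessellation, and shifts the d.o.e.\ counterclockwise to the next side of the triangle on its left.

\begin{definition}[addresses]
The triangles to the left and to the right of the d.o.e.\ have addresses $0$ and $1$. If one enters the triangle with address $v$ coming from the d.o.e., then the triangles behind the left exit and the right exit have addresses $v0$ and $v1$. We write $W$ for the set of addresses, that is, of nonempty binary words. The {\em branch} $W_v$ is the set of addresses beginning with $v$, including $v$ itself.
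\end{definition}

In \cite{Kim} the triangles are labeled instead by nonzero rationals, using the mediant recursion starting from the d.o.e. The label of a triangle depends only on its address, so we may identify $\mathbb{Q}^\times$ with $W$ once and for all. For example, the labels $-1,1,-\frac12,-2,2,\frac12$ are the addresses $0,1,00,01,10,11$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[>=stealth,font=\small]
\foreach \sh/\pa/\pb/\pc/\pd in {0/00/01/10/11,4/01/10/11/00,8/01/1/000/001}{
 \draw (\sh-1,0)--(\sh,1)--(\sh+1,0)--(\sh,-1)--cycle;
 \node at (\sh-0.8,0.75) {$\pa$}; \node at (\sh+0.8,0.75) {$\pb$};
 \node at (\sh+0.8,-0.75) {$\pc$}; \node at (\sh-0.8,-0.75) {$\pd$};}
\draw[->,very thick] (-1,0)--(1,0); \node at (0,0.4) {$0$}; \node at (0,-0.4) {$1$};
\draw[->,very thick] (4,-1)--(4,1); \node at (3.6,0) {$0$}; \node at (4.4,0) {$1$};
\draw (7,0)--(9,0);
\draw[->,very thick] (9,0)--(8,1); \node at (8,0.4) {$0$}; \node at (8,-0.4) {$00$};
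\end{tikzpicture}
\caption{Addresses near the d.o.e.: initially, after $\alpha$, and after $\beta$}
\label{fig:addresses}
\end{figure}

The permutations $\gamma_\alpha,\gamma_\beta$ of \cite[\S2.4]{Kim} send the old address of a triangle to its address after the move, with the convention that $\gamma_\alpha$ fixes the addresses of the two flipped triangles. From Fig.\ref{fig:addresses},\footnote{In rational labels this gives $\gamma_\alpha(\frac13)=-\frac23$, in agreement with the definition and the figure in \cite{Kim}. The value $-\frac32$ in the list of sample values there is a misprint.}
\begin{align}
\label{eq:ga}
\gamma_\alpha&:\quad 00w\mapsto 01w\mapsto 10w\mapsto 11w\mapsto 00w, && \text{$0$ and $1$ are fixed},\\
\label{eq:gb}
\gamma_\beta&:\quad 00w\mapsto 01w\mapsto 1w\mapsto 00w, && \text{$0$ is fixed}.
\end{align}
Here and below, $w$ stands for an arbitrary binary word, possibly empty.

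\subsection{Tree rotations}

\begin{definition}
For $v\in W$, the {\em rotation} $x_v$ is the permutation of $W$ which is the identity outside $W_v$, and acts on $W_v$ by
\begin{align}
\label{eq:x}
v\mapsto v0,\quad v1\mapsto v,\quad v0w\mapsto v00w,\quad v10w\mapsto v01w,\quad v11w\mapsto v1w.
\end{align}
The {\em half-turn} $\theta$ is the involution $0w\leftrightarrow 1w$.
\end{definition}

So $x_v$ is the rebracketing $t_1(t_2t_3)\to(t_1t_2)t_3$ of the subtree at $v$, recorded on the nodes of the tree.

\begin{lemma}
\label{lem:perm}
Let $\delta=(0\;1)\,\gamma_\alpha$, where $(0\;1)$ is the transposition of the two addresses $0$ and $1$. Then
$$
\delta\gamma_\alpha=\theta,\qquad \gamma_\beta\,\delta\,\gamma_\beta=x_0,\qquad x_v^2=x_{v0}\,x_v\,x_{v1}\quad(v\in W).
$$
\end{lemma}

\begin{proof}
The first identity is clear from \eqref{eq:ga}. For the second, apply $\gamma_\beta,\delta,\gamma_\beta$ in turn:
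\begin{align*}
&0\mapsto0\mapsto1\mapsto00, && 00w\mapsto01w\mapsto10w\mapsto000w,\\
&01\mapsto1\mapsto0\mapsto0, && 010w\mapsto10w\mapsto11w\mapsto001w,\\
&1w\mapsto00w\mapsto01w\mapsto1w, && 011w\mapsto11w\mapsto00w\mapsto01w.
\end{align*}
The third is the pentagon of associativity. By \eqref{eq:x}, both sides are the identity outside $W_v$, and both send
$$
\begin{array}{lccccccc}
& v & v1 & v11 & v0w & v10w & v110w & v111w\\
\text{to}& v00 & v0 & v & v000w & v001w & v01w & v1w.
\end{array}
$$
The first row exhausts $W_v$.
\end{proof}

\section{The dilogarithmic central extension of $T$}
\label{sec:extension}

We recall Kashaev's relations and the definition of $\TK$, and then lift the rotations $x_v$ to operators.

\subsection{Kashaev's operators}

Fix a real parameter $b>0$, and let $\Psi_b$ be Faddeev's quantum dilogarithm. Attach to each $j\in W$ a copy of $L^2(\mathbb{R})$, with position and momentum operators $Q_j,P_j$ such that $[P_j,Q_j]=\frac1{2\pi i}$. Kashaev's unitary operators and his phase are
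\begin{gather*}
\bA_j=e^{-\pi i/3}e^{3\pi iQ_j^2}e^{\pi i(P_j+Q_j)^2},\qquad
\bT_{j,k}=e^{2\pi iP_jQ_k}\,\Psi_b(Q_j+P_k-Q_k)^{-1},\\
\zeta=e^{-\pi i(b+b^{-1})^2/12}.
\end{gather*}
For a permutation $\gamma$ of $W$, let $\bP_\gamma$ be the operator permuting the variables accordingly.

\begin{proposition}[Kashaev \cite{Kas00}; see also {\cite[\S1.3]{FuKas}}]
\label{prop:K}
For distinct $j,k,\ell\in W$ one has
\begin{align}
\label{eq:order}
\bA_j^3&=1,\\
\label{eq:pent}
\bT_{k,\ell}\bT_{j,k}&=\bT_{j,k}\bT_{j,\ell}\bT_{k,\ell} &&\text{(pentagon)},\\
\label{eq:inv}
\bT_{j,k}\bA_j\bT_{k,j}&=\zeta\,\bA_j\bA_k\bP_{(j\;k)} &&\text{(inversion)}.
\end{align}
Any two of the operators $\bA_j,\bT_{j,k}$ with no index in common commute, and
\begin{align}
\label{eq:P}
\bP_\gamma\bP_{\gamma'}=\bP_{\gamma\gamma'},\qquad
\bP_\gamma\bA_j=\bA_{\gamma(j)}\bP_\gamma,\qquad
\bP_\gamma\bT_{j,k}=\bT_{\gamma(j),\gamma(k)}\bP_\gamma.
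\end{align}
\end{proposition}

Only these relations will be used. {\em From now on, $G$ is any group with elements $\bA_j,\bT_{j,k},\bP_\gamma$ and a central element $\zeta$ which satisfy the relations of Prop.\ref{prop:K}.} In particular, it does not matter how the space of functions of infinitely many variables is set up. One may take the space used in \cite{Kim}, or the infinite tensor product of the copies of $L^2(\mathbb{R})$ along a fixed unit vector.

\subsection{The extension $\TK$}

In terms of addresses, the operators which \cite[\S3.2]{Kim} assigns to $\alpha$ and $\beta$ are
\begin{align}
\label{eq:ab}
\ha=\bA_0\bT_{0,1}^{-1}\bA_1\bP_{\gamma_\alpha},\qquad \hb=\bA_0\bP_{\gamma_\beta}.
\end{align}

\begin{definition}[{\cite[\S3.3]{Kim}}]
\label{def:TK}
Write $T=F_2/R$, with $F_2$ free on $\alpha,\beta$, and let $\rho:F_2\to G$ send $\alpha,\beta$ to $\ha,\hb$. Then $\TK:=F_2/(R\cap\ker\rho)$. Equivalently, $\TK$ is the subgroup of $T\times G$ generated by $(\alpha,\ha)$ and $(\beta,\hb)$.
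\end{definition}

We do not assume that $\rho(R)$ is central; this will come out of the proof.

\subsection{Quantized rotations}

\begin{definition}
For $v\in W$, put $\bX_v=\bP_{x_v}\bT_{v,v1}$. Put also $\bJ=\bP_\theta$, so that $\bJ^2=1$.
\end{definition}

\begin{lemma}
\label{lem:X}
Let $u,v\in W$.
\begin{enumerate}
\item[\rm(1)] $\bX_v$ commutes with $\bA_j$ if $j\notin W_v$, and with $\bX_u$ if $W_u\cap W_v=\varnothing$.
\item[\rm(2)] If $\gamma(uw)=vw$ for all $w$, then $\bP_\gamma\bX_u\bP_\gamma^{-1}=\bX_v$.
\item[\rm(3)] $\bX_v^2=\bX_{v0}\bX_v\bX_{v1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $\bX_v$ involves only indices in $W_v$. Part (2) follows from \eqref{eq:P} and $\gamma x_u\gamma^{-1}=x_v$. For (3), use \eqref{eq:P} and \eqref{eq:x} to move the permutations to the left:
\begin{align*}
\bX_v^2&=\bP_{x_v^2}\;\bT_{v1,v11}\,\bT_{v,v1},\\
\bX_{v0}\bX_v\bX_{v1}&=\bP_{x_{v0}x_v}\,\bT_{v,v10}\,\bT_{v,v1}\,\bX_{v1}
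=\bP_{x_{v0}x_vx_{v1}}\;\bT_{v,v1}\,\bT_{v,v11}\,\bT_{v1,v11}.
\end{align*}
The permutations agree by Lem.\ref{lem:perm}, and the remaining factors agree by \eqref{eq:pent}.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

We express $\ha^2$ and $\hb\ha\hb$ through $\bJ$ and $\bX_0$, deduce the lifted relations, and then identify the extension and its class.

\subsection{The lifted relations}

\begin{lemma}
\label{lem:key}
One has $\ha^2=\zeta^{-1}\bJ$ and $\hb\ha\hb=\zeta^{-1}\bX_0$.
\end{lemma}

\begin{proof}
The inversion relation \eqref{eq:inv} reads $\bT_{0,1}^{-1}\bA_0\bA_1=\zeta^{-1}\bA_0\bP_{(0\;1)}\bT_{0,1}$. As $\gamma_\alpha$ fixes $0$ and $1$, and $\bA_0^3=1$, we get
\begin{align}
\label{eq:AaA}
\bA_0\,\ha\,\bA_0=\bA_0^2\,\bT_{0,1}^{-1}\bA_0\bA_1\,\bP_{\gamma_\alpha}=\zeta^{-1}\bP_\delta\bT_{0,1}.
\end{align}
Multiply the expression for $\ha$ given by \eqref{eq:AaA} by the one in \eqref{eq:ab}. Since $\delta(1)=0$,
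$$
\ha^2=\zeta^{-1}\bA_0^{-1}\bP_\delta\bT_{0,1}\bA_0^{-1}\cdot\bA_0\bT_{0,1}^{-1}\bA_1\bP_{\gamma_\alpha}=\zeta^{-1}\bP_{\delta\gamma_\alpha}.
$$
Since $\gamma_\beta$ fixes $0$ and sends $01$ to $1$, \eqref{eq:AaA} also gives
$$
\hb\ha\hb=\bP_{\gamma_\beta}\,\bA_0\ha\bA_0\,\bP_{\gamma_\beta}=\zeta^{-1}\bP_{\gamma_\beta\delta\gamma_\beta}\bT_{0,01}.
$$
Now apply Lem.\ref{lem:perm}.
\end{proof}

\begin{proposition}
\label{prop:relations}
The elements $\ha,\hb,\zeta^{-1}$ satisfy the relations \eqref{eq:T3200} of $\bar\alpha,\bar\beta,z$.
\end{proposition}

\begin{proof}
We have $\hb^3=\bA_0^3\bP_{\gamma_\beta^3}=1$ by \eqref{eq:gb}, and $\ha^4=\zeta^{-2}\bJ^2=\zeta^{-2}$. Parts (1) and (2) of Lem.\ref{lem:X} give
\begin{align}
\label{eq:conj}
\bJ\bX_0\bJ=\bX_1,\qquad \hb\,\bX_1\hb^{-1}=\bX_{00},\qquad \hb^{-1}\bX_1\hb=\bX_{01},\qquad \bJ\bX_{00}\bJ=\bX_{10}.
\end{align}

{\em The commutators.} By Lem.\ref{lem:key} and \eqref{eq:conj},
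$$
\ha^2\,(\hb\ha\hb)\,\ha^2=\zeta^{-3}\bX_1,\qquad
\ha^2\hb\,(\ha^2\hb\ha\hb\ha^2)\,\hb^2\ha^2=\zeta^{-5}\bX_{10}.
$$
The branches $W_1$ and $W_{10}$ are disjoint from $W_0$, so both elements commute with $\hb\ha\hb=\zeta^{-1}\bX_0$.

{\em The five-term relation.} By Lem.\ref{lem:key} and \eqref{eq:conj}, the two sides of $\bX_0^2=\bX_{00}\bX_0\bX_{01}$ are
$$
\zeta^2\,\hb\,(\ha\hb^{-1}\ha)\,\hb\qquad\text{and}\qquad
\hb\,\bX_1(\hb^{-1}\bX_0\hb^{-1})\bX_1\hb=\zeta\,\hb\,(\bX_1\ha\bX_1)\,\hb.
$$
Hence $\zeta\,\ha\hb^{-1}\ha=\bX_1\ha\bX_1$. Conjugate this by $\bJ$, using $\bJ\ha=\ha\bJ=\zeta\ha^3=\zeta^{-1}\ha^{-1}$:
$$
\zeta^{-1}(\ha\hb\ha)^{-1}=\bX_0\,\ha\,\bX_0=\zeta^2(\hb\ha)^3\hb.
$$
This says that $(\hb\ha)^5=\zeta^{-3}$.
\end{proof}

\subsection{The presentation}

\begin{proposition}
\label{prop:presentation}
For any $\zeta$, the assignment $\bar\alpha\mapsto(\alpha,\ha)$, $\bar\beta\mapsto(\beta,\hb)$, $z\mapsto(1,\zeta^{-1})$ defines a surjection $T_{3,2,0,0}\to\TK$ with kernel $\{z^n:\zeta^n=1\}$.
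\end{proposition}

\begin{proof}
By Prop.\ref{prop:relations} it defines a homomorphism to $T\times G$. Since $z=(\bar\beta\bar\alpha)^5\bar\alpha^{-4}$, the image is generated by $(\alpha,\ha)$ and $(\beta,\hb)$, so it is $\TK$. By \eqref{eq:T} we have $T_{3,2,0,0}/\langle z\rangle=T$. Hence the kernel lies in $\langle z\rangle$, and $z^n$ maps to $(1,\zeta^{-n})$.
\end{proof}

When $\zeta$ has infinite order, this is the isomorphism of Thm.\ref{thm:main}.

\subsection{The extension class}
\label{subsec:class}

The value $6\chi$ can now be quoted from \cite[Thm.1.2]{FuS}, which gives the class $(12n-15p-20q)\chi$ for $T_{n,p,q,0}$. We check it directly.

The standard action of $T$ on $\mathbb{R}/\mathbb{Z}$ applies the substitutions \eqref{eq:ga}, \eqref{eq:gb} to binary expansions. The Euler class $\chi$ is the class of the group $\widetilde T$ of lifts to $\mathbb{R}$, whose kernel over $T$ is generated by $c:t\mapsto t+1$. Choose the lifts
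$$
\ta(t)=t+\tfrac14,\qquad
\tb(t)=t+\tfrac14,\quad 2t,\quad \tfrac t2+\tfrac34\quad\text{on}\quad[0,\tfrac14],\quad[\tfrac14,\tfrac12],\quad[\tfrac12,1]\quad\text{respectively}.
$$
Each relator of \eqref{eq:T} lifts to a power of $c$, which is determined by the image of $0$. The orbit of $0$ begins $0,\frac14,\frac12,1$ under $\tb$, and $0,\frac12,\frac98,\frac74,\frac94,3$ under $\tb\ta$. Therefore
\begin{align}
\label{eq:lifts}
\ta^4=\tb^3=c,\qquad(\tb\ta)^5=c^3.
\end{align}
The three words occurring in the commutators of \eqref{eq:T} act on binary expansions by the substitutions of $x_0$, $x_1$, $x_{10}$, so they all fix $0$. A commutator of lifts does not depend on the choice of lifts, and we may choose them to fix $0$. So both commutators lift to $1$.

The extension of class $6\chi$ is the pushout of $\widetilde T$ along multiplication by $6$, namely
$$
E=\big(\widetilde T\times\langle y\rangle\big)\big/\langle c\,y^{-6}\rangle,\qquad\langle y\rangle\cong\mathbb{Z}.
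$$
By \eqref{eq:lifts}, in $E$ we have
$$
(\ta y^{-1})^4=y^{6-4}=y^2,\qquad(\tb y^{-2})^3=y^{6-6}=1,\qquad(\tb\ta\,y^{-3})^5=y^{18-15}=y^3.
$$
Thus $\bar\alpha\mapsto\ta y^{-1}$, $\bar\beta\mapsto\tb y^{-2}$, $z\mapsto y$ defines a homomorphism $T_{3,2,0,0}\to E$. It induces the identity on $T$ and maps $\langle z\rangle$ isomorphically onto $\langle y\rangle$, so it is an equivalence of extensions. This completes the proof of Thm.\ref{thm:main}. \qed

\begin{remark}
\label{rem:order}
For Kashaev's operators, $\zeta$ has infinite order exactly when $b^2+b^{-2}\notin\mathbb{Q}$. The assumption $b^2\notin\mathbb{Q}$ made in \cite{Kim} does not quite ensure this: for $b=(1+\sqrt5)/2$ one has $\zeta=e^{-5\pi i/12}$. If $\zeta$ has finite order $N$, then Prop.\ref{prop:presentation} gives $\TK\cong T_{3,2,0,0}/\langle z^N\rangle$, whose class is the reduction of $6\chi$ modulo $N$. If $\zeta$ is treated as a formal central generator, then it has infinite order, as one sees by specializing to a generic $b$, and Thm.\ref{thm:main} applies as stated.
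\end{remark}

\begin{remark}
The relative abelianization $T^\sharp_{\rm ab}$ of the braided Ptolemy-Thompson group also has the presentation \eqref{eq:T3200}, by \cite{FuKap}; see \cite[\S4.3]{Kim}. Together with that result, Thm.\ref{thm:main} recovers Kim's isomorphism $\TK\cong T^\sharp_{\rm ab}$.
\end{remark}

\begin{thebibliography}{FuKap08}

\bibitem[BHM20]{BHM} J. Belk, J. Hyde and F. Matucci, {\it Embedding $\mathbb{Q}$ into a finitely presented group}, arXiv:2005.02036.

\bibitem[CFo99]{CF} L. Chekhov and V. V. Fock, {\it A quantum Teichm\"uller space}, Theor. Math. Phys. {\bf 120} (1999).

\bibitem[D05]{D} P. Dehornoy, {\it Geometric presentations for Thompson's groups}, J. Pure Appl. Algebra {\bf 203} (2005) 1--44. arXiv:math/0407096.

\bibitem[FaKas94]{FK} L. D. Faddeev and R. M. Kashaev, {\it Quantum dilogarithm}, Modern Phys. Lett. {\bf A9} (1994) 427--434.

\bibitem[FrKi12]{FrKi} I. B. Frenkel and H. K. Kim, {\it Quantum Teichm\"uller space from the quantum plane}, Duke Math. J. {\bf 161} (2012) 305--366.

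\bibitem[FuKap08]{FuKap} L. Funar and C. Kapoudjian, {\it The braided Ptolemy-Thompson group is finitely presented}, Geom. Topol. {\bf 12} (2008) 475--530.

\bibitem[FuKas14]{FuKas} L. Funar and R. M. Kashaev, {\it Centrally extended mapping class groups from quantum Teichm\"uller theory}, Adv. Math. {\bf 252} (2014) 260--291. arXiv:1003.5365.

\bibitem[FuS10]{FuS} L. Funar and V. Sergiescu, {\it Central extensions of the Ptolemy-Thompson group and quantized Teichm\"uller theory}, J. Topol. {\bf 3} (2010) 29--62. arXiv:0802.2996.

\bibitem[Kas98]{Kas98} R. M. Kashaev, {\it Quantization of Teichm\"uller spaces and the quantum dilogarithm}, Lett. Math. Phys. {\bf 43} (1998) 105--115.

\bibitem[Kas00]{Kas00} R. M. Kashaev, ``On the spectrum of Dehn twists in quantum Teichm\"uller theory'' in {\it Physics and Combinatorics (Nagoya, 2000)}, World Sci. Publ., 2001, pp. 63--81.

\bibitem[Ki13]{Ki13} H. K. Kim, {\it Quantum Teichm\"uller space and universal modular groupoid}, Ph.D. thesis, Yale University, 2013.

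\bibitem[Ki16]{Kim} H. K. Kim, {\it The dilogarithmic central extension of the Ptolemy-Thompson group via the Kashaev quantization}, Adv. Math. {\bf 293} (2016). arXiv:1211.4300.

\bibitem[LS97]{LS} P. Lochak and L. Schneps, ``The universal Ptolemy-Teichm\"uller groupoid'' in {\it Geometric Galois Actions, 2}, LMS Lecture Note Ser. {\bf 243}, Cambridge Univ. Press, 1997, pp. 325--347.

\bibitem[P93]{P} R. C. Penner, {\it Universal constructions in Teichm\"uller theory}, Adv. Math. {\bf 98} (1993) 143--215.

\bibitem[Z26]{Z} A. Zeytin, {\it Boundary algorithms for Thompson groups}, arXiv:2610.07293.

\end{thebibliography}

\end{document}
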